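# Downlink Cellular Coverage with Nakagami-$m$ Fading: A Counting Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give an elementary proof of the theorem of Atzeni, Arnau, and Kountouris on the downlink coverage of Poisson cellular networks with Nakagami-$m$ fading. Replacing the power of each interferer with a random integer, we turn coverage into the event that these integers sum to less than $m$. For closest base station (BS) association, every monomial of the Bell polynomial formula is then the probability of one pattern of integers. The proof requires no Laplace transform, no higher derivative, and no Toeplitz matrix. For strongest BS association, the result follows from a known rescaling of distances, which we also use to prove that closest BS coverage strictly increases with $m$. The same count yields the formulas for mixed propagation and for elevated BSs.

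## I. Introduction

Dense cellular networks are commonly studied by modeling the base stations (BSs) as a Poisson point process (PPP). With Rayleigh fading, the distribution of the signal-to-interference ratio (SIR) is then explicit, whether the user equipment (UE) is served by the closest BS [2] or by the strongest one [3]. However, short links are often in line of sight (LOS) and are better described by Nakagami-$m$ fading. In this case, the standard analysis leads to the first $m-1$ derivatives of the Laplace transform of the interference.

Several works evaluate these derivatives exactly. In [4], Faà di Bruno's formula is applied to Ginibre deployments. In [1], Atzeni, Arnau, and Kountouris treat Poisson deployments with LOS and non-LOS (NLOS) links and elevated BSs. Their central result, Theorem 2, gives the coverage under Nakagami-$m$ fading in closed form for both association rules, and its proof rests on hypergeometric derivatives and Bell polynomial identities.

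The simplest alternative known to us for closest BS association is the method of [5]–[7], which organizes the derivatives into a recursion and then into a Toeplitz matrix. For strongest BS association, the simplest argument is the invariance of the received powers established in [8] (see also [9, Lemma 1]).

### A. Contributions

We prove [1, Th. 2] in full by counting interferers. The contributions are as follows:

- For closest BS association, we obtain the exact formula of [1] from the marking theorem, the integral $\int_0^\infty u^je^{-\eta u}\,du$, and one first-order derivative identity. This is where the proof is simpler than both [1] and [5]–[7].
- For strongest BS association, we reprove and apply the invariance of [8], for which we claim no novelty. We also use it to prove monotonicity in $m$, which [1] checks only from $m=1$ to $m=2$.
- We derive the other two theorems of [1] from the same count. Theorems 1–3 below are numbered as in [1].

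The tools are classical. Gamma mixtures of Poisson laws go back to [10], reading a transform as the probability of seeing no mark is van Dantzig's method of collective marks [11], and distances relative to the closest BS are used in [12]. We have not seen them combined in this way for the coverage problem.

Section II describes the model and Section III introduces the count. Section IV contains the main theorem, and Section V treats elevated BSs. Section VI gives examples and compares the proofs, and Section VII concludes.

## II. System Model

### A. Network Model

The BSs form a homogeneous PPP $\Phi\subset\mathbb R^2$ of density $\lambda$ and have height $h\ge0$. The UE is at the origin, and $r_x\triangleq\|x\|$. We use three standard facts [13].

- **(P1)** If the points of a PPP receive independent marks, whose laws may depend on the location, then the marked points form a PPP. So does their image under a measurable map. In particular, the numbers of points with marks in disjoint sets are independent Poisson variables.
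- **(P2)** If $r$ is the distance to the closest BS, then $\pi\lambda r^2$ is exponential with unit mean. Given $r$, the other BSs form a PPP of density $\lambda$ outside the disc of radius $r$.
- **(P3)** For $F\ge0$, we have $\mathbb E\sum_{x\in\Phi}F(x,\Phi\setminus\{x\})=\lambda\int_{\mathbb R^2}\mathbb E F(x,\Phi)\,dx$, and likewise with independent marks (Mecke's formula).

### B. Channel Model

Each BS $x$ is independently in LOS with probability $p_{\rm LOS}(r_x)$, and otherwise in NLOS. In state $\mathrm Q$, its pathloss is $\ell_x=\ell_{\rm Q}(r_x)\triangleq(r_x^2+h^2)^{-\alpha_{\rm Q}/2}$, with $\alpha_{\rm NLOS}\ge\alpha_{\rm LOS}>2$. The power gains $g_x$ are independent Gamma variables with unit mean. Their shape is an integer $m\ge1$ in LOS and $1$ in NLOS.

### C. SIR and BS Association

Let $\mathrm{SIR}_x\triangleq g_x\ell_x/I$, where $I\triangleq\sum_{y\ne x}g_y\ell_y$ is almost surely finite. For a threshold $\theta>0$, we say that $x$ *covers* the UE if $\mathrm{SIR}_x>\theta$. We define:

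- $\mathrm P^{(\rm C)}(\theta)$, the probability that the closest BS covers the UE;
- $\mathrm P^{(\rm S)}(\theta)$, the probability that the strongest BS covers the UE, i.e., that some BS does;
- $\mathrm M(\theta)$, the mean number of covering BSs.

For $\theta\ge1$, a covering BS supplies more than half of the total power. There is then at most one, so $\mathrm P^{(\rm S)}(\theta)=\mathrm M(\theta)$. The quantity computed in [1] for strongest BS association is $\mathrm M(\theta)$, for every $\theta>0$.

## III. Coverage Probability

Fix the serving BS $x$ and a number $s>0$. Given the locations, states, and gains, assign to each interferer $y$ an independent Poisson *count* $K_y$ with mean $sg_y\ell_y$, and let $K\triangleq\sum_{y\ne x}K_y$. With $(z)_k\triangleq z(z+1)\cdots(z+k-1)$ and $(z)_0\triangleq1$, define the negative binomial law

$$
p_k(w)\triangleq\frac{(m)_k}{k!}\,\frac{w^k}{(1+w)^{m+k}},\qquad k\ge0. \tag{1}
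$$

**Lemma 1.** Given only the locations and states, the following hold.

*(a)* The counts are independent, and an interferer $y$ of shape $m$ has count $k$ with probability $p_k(s\ell_y/m)$.

*(b)* If $g_x$ has shape $\mu$ and $s=\mu\theta/\ell_x$, then $\mathbb P[\mathrm{SIR}_x>\theta]=\mathbb P[K<\mu]$.

*Proof:* For (a), let $w=s\ell_y/m$ and integrate $e^{-wt}(wt)^k/k!$ against the density $t^{m-1}e^{-t}/\Gamma(m)$ of $mg_y$. For (b), condition also on the interferers' gains. Then $K$ is Poisson with mean $sI$, and both $\mathbb P[\mu g_x>sI]$ and $\mathbb P[K<\mu]$ equal $e^{-sI}\sum_{k<\mu}(sI)^k/k!$. ∎

The general formula of [1] is a direct consequence. It is not needed for the main theorem.

**Theorem 1.** Let $f(r)=2\pi\lambda re^{-\pi\lambda r^2}$ and $\nu(r)=r$. Then $\mathrm P^{(\rm C)}(\theta)$ equals

$$
\int_0^\infty\!\bigg(p_{\rm LOS}(r)\sum_{k=0}^{m-1}\Big[\frac{(-s)^k}{k!}\mathcal L_I^{(k)}(s)\Big]_{s=m\theta/\ell_{\rm LOS}(r)}+\big(1-p_{\rm LOS}(r)\big)\mathcal L_I\Big(\frac{\theta}{\ell_{\rm NLOS}(r)}\Big)\bigg)f(r)\,dr, \tag{2}
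$$

where

$$
\mathcal L_I(s)=\exp\bigg(-2\pi\lambda\int_{\nu(r)}^\infty\Big(1-\frac{p_{\rm LOS}(t)}{(1+s\ell_{\rm LOS}(t)/m)^m}-\frac{1-p_{\rm LOS}(t)}{1+s\ell_{\rm NLOS}(t)}\Big)t\,dt\bigg). \tag{3}
$$

With $f(r)=2\pi\lambda r$ and $\nu(r)=0$, the same expression equals $\mathrm M(\theta)$.

*Proof:* See Appendix I-A. ∎

## IV. The Effect of LOS Fading

In this section, all links are in LOS, $h=0$, and the pathloss is $r^{-\alpha}$ with $\alpha>2$. We display the dependence on $m$ and set $\delta\triangleq2/\alpha\in(0,1)$. Define

$$
\eta=\eta_m(\theta)\triangleq{}_2F_1(m,-\delta;1-\delta;-\theta), \tag{4}
$$

$$
\psi_k\triangleq-(-\delta)_k\bigg(\eta-\sum_{i=0}^{k-1}\frac{(m)_i}{(1-\delta)_i}\,\frac{\theta^i}{(1+\theta)^{m+i}}\bigg). \tag{5}
$$

These are $\eta(m\theta,m,1)$ and $\psi_k(\theta,m)$ in the notation of [1]. The incomplete Bell polynomials are defined by

$$
B_{k,j}(z_1,\dots,z_{k-j+1})\triangleq k!\sum\ \prod_{i\ge1}\frac{(z_i/i!)^{n_i}}{n_i!}, \tag{6}
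$$

where the sum runs over integers $n_i\ge0$ with $\sum_in_i=j$ and $\sum_iin_i=k$. We can now state the main theorem.

**Theorem 2.** For every integer $m\ge1$, every $\alpha>2$, and every $\theta>0$, the following hold.

*(a)* For closest BS association,

$$
\mathrm P^{(\rm C)}(\theta,m)=\frac1\eta\bigg(1+\sum_{k=1}^{m-1}\sum_{j=1}^k\frac{j!}{k!}B_{k,j}\Big(\frac{\psi_1}{\eta},\dots,\frac{\psi_{k-j+1}}{\eta}\Big)\bigg). \tag{7}
$$

*(b)* For strongest BS association, $\mathrm P^{(\rm S)}(\theta,m)=\mathrm P^{(\rm S)}(\theta,1)$ and

$$
\mathrm M(\theta,m)=\mathrm M(\theta,1)=\frac{1}{\Gamma(1+\delta)\Gamma(1-\delta)\,\theta^\delta}. \tag{8}
$$

*Proof:* See Appendix I-B. ∎

**Remark 1.** The $(k,j)$ term of (7), including the factor $1/\eta$, is the probability that exactly $j$ interferers have a positive count and that these counts sum to $k$.

**Remark 2.** The constant $\Gamma(1+\delta)\Gamma(1-\delta)$ is written $2\zeta(1)$ in [1], where (8) is called a coverage probability. That reading is exact for $\theta\ge1$, but (8) exceeds one for small $\theta$. Part (b) proves that both the formula and the true probability are independent of $m$ at every threshold.

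**Corollary 1.** For every $\theta>0$, $\mathrm P^{(\rm C)}(\theta,m)$ is strictly increasing in $m$ and converges to $\mathrm P^{(\rm S)}(\theta,1)$ as $m\to\infty$. For $\theta\ge1$, this limit is (8).

*Proof:* See Appendix I-C. ∎

## V. The Effect of BS Height

We now take $m=1$, a single pathloss exponent $\alpha$, and $h>0$. Coverage then means that every count is zero.

**Theorem 3.** Let $b\triangleq\pi\lambda h^2$.

*(a)* For closest BS association,

$$
\mathrm P^{(\rm C)}(\theta)=\frac{e^{-b(\eta_1(\theta)-1)}}{\eta_1(\theta)}.
$$

*(b)* For strongest BS association,

$$
\mathrm M(\theta)=2\pi\lambda\int_h^\infty e^{-b(\eta_1(\theta\rho^\alpha/h^\alpha)-1)}\rho\,d\rho.
$$

*Proof:* See Appendix II. ∎

## VI. Numerical Results and Discussion

### A. An Example

The table evaluates (7) for $\alpha=4$ and $\theta=1$, with $a_k=\psi_k/k!$. In agreement with Corollary 1, the values increase toward the strongest BS value $2/\pi\approx0.6366$.

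| $m$ | $\eta$ | $a_1$ | $a_2$ | $\mathrm P^{(\rm C)}(1,m)$ |
|---|---|---|---|---|
| 1 | $1+\pi/4$ | – | – | 0.5601 |
| 2 | $5/4+3\pi/8$ | 1.0890 | – | 0.5966 |
| 3 | $3/2+15\pi/32$ | 1.4238 | 0.3091 | 0.6097 |

### B. Comparison with Earlier Proofs

The proof in [1] computes the Laplace transform, finds all derivatives of its hypergeometric exponent, and applies Faà di Bruno's formula before integrating over the serving distance. Part (b) takes a second such calculation and two summation identities.

The route of [7] also starts from the Laplace transform. It derives a recursion by Leibniz's rule, solves a differential equation for a power series, and passes to Toeplitz matrices. The matrix entries are again higher derivatives of the exponent. Reaching (7) from there still requires expanding the matrix inverse and reducing the entries to the form (5).

Here, the Bell polynomials enter only through their definition, because a product of Poisson probabilities already has the form of a term in (6). The coefficients are mean numbers of interferers, and (5) is a telescoping sum.

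The Toeplitz form can also be read from the count. By (10) below and the multinomial theorem, $\mathbb E z^K=1/(\eta-\sum_{k\ge1}a_kz^k)$. Hence $K$ is compound geometric, and inverting the Toeplitz matrix amounts to Panjer's recursion [14] for this law.

## VII. Conclusions

Coverage under Nakagami-$m$ fading is the probability that a sum of negative binomial counts is less than $m$. Sorting the interferers by their counts gives the closed form of [1] for closest BS association. Absorbing all or part of the fading into the distances gives the result for strongest BS association and the monotonicity in $m$.

## Appendix I. Coverage Probability

### A. Proof of Theorem 1

Fix the distance $r$ and the state of the serving BS. By (P2) for $\mathrm P^{(\rm C)}$, or by (P3) for $\mathrm M$, the interferers form a PPP outside the radius $\nu(r)$, and $r$ carries the weight $f(r)$.

The transform $\mathcal L_I(s)=\mathbb Ee^{-sI}$ is the probability that no interferer has a positive count. By (P1) and Lemma 1(a), this is (3). Moreover,

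$$
\mathbb P[K=k]=\mathbb E\Big[e^{-sI}\frac{(sI)^k}{k!}\Big]=\frac{(-s)^k}{k!}\mathcal L_I^{(k)}(s).
$$

Lemma 1(b), with $\mu=m$ in LOS and $\mu=1$ in NLOS, gives (2). ∎

### B. Proof of Theorem 2

***(a)*** Let $r$ be the distance to the closest BS. By (P2), $u\triangleq\pi\lambda r^2$ has density $e^{-u}$. Given $u$, the ratios $v=r_y^2/r^2$ of the interferers form a PPP of rate $u$ on $(1,\infty)$. By Lemma 1, $\mathrm P^{(\rm C)}=\mathbb P[K<m]$, where an interferer at $v$ has count $k$ with probability $p_k(w)$ and $w\triangleq\theta v^{-1/\delta}$.

*Step 1: Sort the interferers by count.* For $k\ge1$, let $N_k$ be the number of interferers with count $k$, so that $K=\sum_kkN_k$. By (P1), given $u$, the $N_k$ are independent Poisson variables with means $ua_k$, where

$$
a_k\triangleq\int_1^\infty p_k(w)\,dv,\qquad 1+\sum_{k\ge1}a_k=1+\int_1^\infty\big(1-(1+w)^{-m}\big)\,dv=\eta. \tag{9}
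$$

The last equality is the usual integral form of (4). Indeed, for $\theta<1$, the binomial series and $\int_1^\infty v^{-n/\delta}dv=\delta/(n-\delta)$ turn the left side into

$$
\sum_{n\ge0}\frac{(m)_n(-\theta)^n}{n!}\,\frac{-\delta}{n-\delta},
$$

which is the series of (4). Both sides are analytic for $\operatorname{Re}\theta>0$, where the integrand is bounded by $m|w|$, so they agree for all $\theta>0$.

*Step 2: Integrate over $u$.* For any integers $n_i\ge0$ with finite sum $j$,

$$
\mathbb P[N_i=n_i\ \forall i]=\int_0^\infty e^{-u}\,e^{-u(\eta-1)}\prod_i\frac{(ua_i)^{n_i}}{n_i!}\,du=\frac{j!}{\eta}\prod_i\frac{(a_i/\eta)^{n_i}}{n_i!}. \tag{10}
$$

Sum (10) over all patterns with $\sum_iin_i<m$. By the definition (6), the result is (7) with $i!\,a_i$ in place of $\psi_i$.

*Step 3: Show that $k!\,a_k=\psi_k$.* From (1), $wp_k'(w)=kp_k(w)-(k+1)p_{k+1}(w)$. Since $v\,dw/dv=-w/\delta$, it follows that

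$$
\delta\frac{d}{dv}\big[v\,p_k(w)\big]=(k+1)p_{k+1}(w)-(k-\delta)p_k(w).
$$

Integrate this over $(1,\infty)$. For $k=0$, first subtract $\delta$ from both sides, which replaces $p_0$ with $p_0-1$. The boundary term at infinity is $O(v^{1-1/\delta})$ and vanishes. With $a_0\triangleq-\eta$, we obtain

$$
(k+1)a_{k+1}=(k-\delta)a_k-\delta\,p_k(\theta),\qquad k\ge0.
$$

Multiply by $k!/(-\delta)_{k+1}$ and use $(-\delta)_{k+1}=(k-\delta)(-\delta)_k=-\delta(1-\delta)_k$ to get

$$
\frac{(k+1)!\,a_{k+1}}{(-\delta)_{k+1}}-\frac{k!\,a_k}{(-\delta)_k}=\frac{k!\,p_k(\theta)}{(1-\delta)_k}.
$$

Telescoping from $a_0=-\eta$ gives $k!\,a_k=\psi_k$, which proves (a).

***(b)*** We use the rescaling of [8]. Let $c_x>0$ be i.i.d. marks with $\mathbb Ec^\delta<\infty$, and move each BS to $x'\triangleq c_x^{-1/\alpha}x$. The mean number of moved points in a set $A$ is $\lambda\,\mathbb E|c^{1/\alpha}A|=\lambda\,\mathbb E[c^\delta]\,|A|$. Hence, by (P1),

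$$
\{x'\}\text{ is a homogeneous PPP},\qquad c_x\|x\|^{-\alpha}=\|x'\|^{-\alpha}. \tag{11}
$$

With $c_x=g_x$, the received powers are those of a network without fading. Its density is irrelevant, since a dilation changes no SIR. Thus neither $\mathrm P^{(\rm S)}$ nor $\mathrm M$ depends on the fading law.

It remains to evaluate $\mathrm M$ for $m=1$. By (P3), the variable $u=\pi\lambda r^2$ now carries the weight $du$, and the ratios $v$ form a PPP of rate $u$ on $(0,\infty)$. The number of positive counts is Poisson with mean $ua$, where

$$
a=\int_0^\infty\frac{dv}{1+v^{1/\delta}/\theta}=\theta^\delta\,\Gamma(1+\delta)\Gamma(1-\delta)
$$

by Euler's beta integral. Therefore $\mathrm M=\int_0^\infty e^{-ua}\,du=1/a$. ∎

### C. Proof of Corollary 1

*Monotonicity.* By the classical beta–gamma identity, we may write $mg_x=c_xG_x$, where $c_x\sim\mathrm{Beta}(m,1)$ and $G_x\sim\mathrm{Gamma}(m+1,1)$ are independent. The common factor $m$ does not affect any SIR.

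Let $\rho_x\triangleq c_x^{-1/\alpha}r_x$. By (11), the moved BSs with gains $G_x$ form a network of shape $m+1$. So the BS $y$ that minimizes $\rho_y$ covers the UE with probability $\mathrm P^{(\rm C)}(\theta,m+1)$. The closest BS $x$ does so with probability $\mathrm P^{(\rm C)}(\theta,m)$.

Condition on the locations and on all the marks $c$. If $x=y$, the two conditional probabilities agree. Otherwise $\rho_x>\rho_y$ almost surely. Writing $Z$ for the power received from the remaining BSs, the two coverage events are

$$
G_x>\theta\big((\rho_x/\rho_y)^\alpha G_y+\rho_x^\alpha Z\big),\qquad G_y>\theta\big((\rho_y/\rho_x)^\alpha G_x+\rho_y^\alpha Z\big).
$$

The gains $G_x,G_y$ are i.i.d., independent of $Z$, and have a positive density on $(0,\infty)$. Exchanging them shows that the second event is strictly more likely. Finally, $x\ne y$ with positive probability, because $c_x$ can be arbitrarily small.

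*Limit.* Let $r_1<r_2<\cdots$ be the BS distances and let $I_\infty\triangleq\sum_{i\ge2}r_i^{-\alpha}$. Since $\mathbb E|g-1|\le m^{-1/2}$, we have $\mathbb E[\,|I-I_\infty|\mid\Phi\,]\le m^{-1/2}I_\infty$. Hence the SIR of the closest BS converges in distribution to $r_1^{-\alpha}/I_\infty$.

This limit has no atoms, because $r_1^2$ is uniform on $(0,r_2^2)$ given the other distances. Without fading, the closest BS is the strongest. By (11), the limiting coverage probability is therefore $\mathrm P^{(\rm S)}(\theta,1)$. ∎

## Appendix II. The Effect of BS Height

We prove Theorem 3. By (9), if the points $v$ form a PPP of rate $\kappa$ on $(1,\infty)$ and have counts with law $p_k(\tau v^{-1/\delta})$, where $m=1$, then

$$
\mathbb P[K=0]=e^{-\kappa(\eta_1(\tau)-1)}.
$$

*(a)* Given $u=\pi\lambda r^2$, take $v=(r_y^2+h^2)/(r^2+h^2)$. Then $\kappa=u+b$ and $\tau=\theta$. Integrating against $e^{-u}du$ gives the claim.

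*(b)* For a serving BS at distance $\rho=\sqrt{r^2+h^2}$, take $v=(r_y^2+h^2)/h^2$. Then $\kappa=b$ and $\tau=\theta\rho^\alpha/h^\alpha$. By (P3), we integrate against $2\pi\lambda\rho\,d\rho$ over $(h,\infty)$. ∎

## References

[1] I. Atzeni, J. Arnau, and M. Kountouris, "Downlink cellular network analysis with LOS/NLOS propagation and elevated base stations," arXiv:1703.01279, version of Mar. 2017. Also published in *IEEE Trans. Wireless Commun.*

[2] J. G. Andrews, F. Baccelli, and R. K. Ganti, "A tractable approach to coverage and rate in cellular networks," *IEEE Trans. Commun.*, vol. 59, no. 11, 2011.

[3] H. S. Dhillon, R. K. Ganti, F. Baccelli, and J. G. Andrews, "Modeling and analysis of K-tier downlink heterogeneous cellular networks," *IEEE J. Sel. Areas Commun.*, vol. 30, no. 3, 2012.

[4] N. Miyoshi and T. Shirai, "Downlink coverage probability in a cellular network with Ginibre deployed base stations and Nakagami-$m$ fading channels," arXiv:1503.05377, 2015.

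[5] C. Li, J. Zhang, and K. B. Letaief, "Throughput and energy efficiency analysis of small cell networks with multi-antenna base stations," *IEEE Trans. Wireless Commun.*, vol. 13, no. 5, 2014.

[6] X. Yu, C. Li, J. Zhang, and K. B. Letaief, "A tractable framework for performance analysis of dense multi-antenna networks," in *Proc. IEEE ICC*, 2017, arXiv:1702.04573.

[7] X. Yu, C. Li, J. Zhang, M. Haenggi, and K. B. Letaief, "A unified framework for the tractable analysis of multi-antenna wireless networks," arXiv:1809.08365, 2018.

[8] B. Błaszczyszyn, M. K. Karray, and H. P. Keeler, "Using Poisson processes to model lattice cellular networks," in *Proc. IEEE INFOCOM*, 2013.

[9] H. P. Keeler, B. Błaszczyszyn, and M. K. Karray, "SINR-based $k$-coverage probability in cellular networks with arbitrary shadowing," arXiv:1301.6491, 2013.

[10] M. Greenwood and G. U. Yule, "An inquiry into the nature of frequency distributions representative of multiple happenings," *J. Roy. Statist. Soc.*, vol. 83, 1920.

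[11] J. Th. Runnenburg, "On the use of the method of collective marks in queueing theory," in *Proc. Symp. Congestion Theory*, 1965.

[12] R. K. Ganti and M. Haenggi, "Asymptotics and approximation of the SIR distribution in general cellular networks," arXiv:1505.02310, 2015.

[13] G. Last and M. Penrose, *Lectures on the Poisson Process*. Cambridge University Press, 2017.

[14] H. H. Panjer, "Recursive evaluation of a family of compound distributions," *ASTIN Bulletin*, vol. 12, 1981.
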